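\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title[HOMFLY-PT homology of general diagrams]{HOMFLY-PT homology of general link diagrams:\\ when it is correct and what it remembers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Khovanov--Rozansky complex can be formed from any oriented link diagram, but by a theorem of Abel its homology changes under the Reidemeister IIb move. We prove that it computes HOMFLY-PT homology for every choice of crossings on a projection if and only if all decompositions of the projection into directed cycles have the same size. We also prove that the error has a sign: the $S$-invariant of any diagram of a knot $K$ is at most $S(K)$, and every smaller even value occurs. Thus, although any two knots have diagrams with the same homology, no homology is shared by all knots, and no diagram of the unknot has the homology of the right-handed trefoil.
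\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov and Rozansky \cite{KR} attach a triply graded vector space $\HH(D)$ to every oriented link diagram $D$. If $D$ is a closed braid, then up to a grading shift $\HH(D)$ depends only on the link $L$, and is its HOMFLY-PT homology $\HH(L)$. Abel \cite{Ab} proved that $\HH(D)$ is not invariant under the Reidemeister IIb move, in which the two strands are oppositely oriented. He found a diagram of the unknot with the homology of the left-handed trefoil. Borodzik and Malashchuk \cite{BM} went on to show that any two knots have diagrams with the same homology. On the positive side, Ballinger and Conners \cite{BC} showed that $\HH$ is correct on their \emph{coherent} diagrams, a larger class than closed braids, and used this to extend the theory to tangles.

We answer two questions left by these results. For which projections is $\HH(D)$ always correct? When it is incorrect, does it say anything about the knot?

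The \emph{shadow} of a diagram is its underlying directed plane graph. Call a shadow \emph{uniform} if all partitions of its edges into directed cycles have the same number of cycles. Let $P(D)$ be the HOMFLY-PT polynomial, and let $P^b(D)$ be the Euler characteristic of $\HH(D)$, which is Abel's deformed polynomial.

\begin{thm}[See Theorem \ref{thm:shadow}]\label{thm:A}
The following are equivalent for a shadow $X$.
\begin{enumerate}
\item For every diagram $D$ with shadow $X$, the space $\HH(D)$ is isomorphic, up to a grading shift, to the HOMFLY-PT homology of the link represented by $D$.
\item $P^b(D)=P(D)$ for every diagram $D$ with shadow $X$.
\item $X$ is uniform.
\end{enumerate}
\end{thm}

Closed braids and closed coherent diagrams have uniform shadows (Example \ref{ex:uniform}). The theorem gives the largest class of shadows to which those cases extend.

For the second question we attach two even integers to a knot diagram $D$. The first, $S(D)$, is defined by the $\mathfrak{sl}(1)$ differential. For a closed braid it is the $S$-invariant $S(K)$ of the knot \cite{DGR,Ra}, with the sign that makes it $2$ on the right-handed trefoil. The second, $\nu(D)$, depends only on the vector space $\HH(D)$ up to a grading shift. Write $g_4$ for the slice genus.

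\begin{thm}[See Theorem \ref{thm:S}]\label{thm:B}
Every diagram $D$ of a knot $K$ satisfies
\[
\nu(D)\le S(D)\le S(K)\le 2g_4(K).
\]
The values of $S(D)$ on the diagrams of $K$ are exactly the even integers that are at most $S(K)$.
\end{thm}

Only the last inequality was known \cite{CG,LL}. For $k\ge0$ let $T_k$ be the positive $(2,2k+1)$ torus knot, and let $T_{-k}$ be its mirror image.

\begin{cor}[See Corollary \ref{cor:obstruction}]
Even up to grading shifts, no triply graded vector space is the homology of a diagram of every knot. The knot $T_k$ has a diagram with homology $\HH(T_l)$ if and only if $l\le k$.
\end{cor}

So the theorem of \cite{BM} does not extend from pairs of knots to all knots, and the mirror image of Abel's example does not exist. We do not determine all pairs of knots $K,J$ such that $\HH(J)$ is the homology of a diagram of $K$. Nor do we decide which individual diagrams on a non-uniform shadow have the correct homology.

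Both theorems come from a comparison map $\HH(D)\to\HH(L)$, which we build along Vogel's braiding algorithm \cite{Vo}. Its local ingredients are the virtual crossing sequences of \cite{KRv} and a refinement of Abel's computation of the IIb move. The diagrams that realize the values in Theorem \ref{thm:B} use the move of \cite{Ab,BM}.

\subsection*{Outline of the paper}
Section \ref{sec:complex} recalls the complex and defines $S(D)$. Section \ref{sec:IIb} constructs the comparison map and proves Theorem \ref{thm:B}. Section \ref{sec:shadows} proves Theorem \ref{thm:A}, using a combinatorial lemma whose proof is in Appendix \ref{app}.

\section{The Khovanov--Rozansky complex of a diagram}\label{sec:complex}

In this section we fix conventions, which agree with those of \cite{Ab}. Diagrams are oriented and lie on $S^2$. We write $w=w(D)$ for the writhe and $s=s(D)$ for the number of Seifert circles. Shifts in the quantum, Hochschild and homological gradings are written as powers of $q$, $a$ and $t$. Put
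\[
\tau=tq^{-2},\qquad \mu=aq^2,\qquad \delta=\frac{1+aq^2}{1-q^2}.
\]

\subsection{Crossings and Koszul complexes}
At each crossing take variables of degree $q^2$: $x_1,x_2$ on the incoming half-edges and $y_1,y_2$ on the outgoing ones. Label them so that the oriented smoothing joins $x_i$ to $y_i$. Put $u=y_1-x_1$, $v=y_1-x_2$, and
\[
B=\QQ[x_1,x_2,y_1,y_2]/(y_1+y_2-x_1-x_2,\ uv),\qquad A=B/(u),\qquad V=B/(v).
\]
These modules represent the MOY vertex, the oriented smoothing and the virtual crossing. There are exact sequences
\begin{equation}\label{eq:ses}
0\to q^2A\xrightarrow{\,v\,}B\to V\to0,\qquad 0\to q^2V\xrightarrow{\,u\,}B\to A\to0 .
\end{equation}
The positive and negative crossings are the complexes
\[
C_+=[A\xrightarrow{\,v\,}tq^{-2}B],\qquad C_-=[t^{-1}B\to A].
\]
By \eqref{eq:ses} we have quasi-isomorphisms
\begin{equation}\label{eq:piiota}
\pi\colon C_+\to\tau V,\qquad \iota\colon \tau^{-1}V\to C_- .
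\end{equation}

A \emph{filling} $D$ of a shadow is a choice of $M_c\in\{A,B,V,C_+,C_-\}$ at each crossing $c$. A link diagram uses only $C_\pm$, a \emph{singular diagram} may also use $B$, and a \emph{resolution} uses only $A$ and $B$. The \emph{Seifert resolution} uses only $A$. For an edge $e$, let $y_e$ and $x_e$ be the variables at its beginning and its end. Set
\[
C(D)=\Big(\bigotimes_c M_c\Big)\otimes\Lambda[\theta_e]_e,\qquad \deg\theta_e=aq^2,\qquad d_g\theta_e=x_e-y_e,
\]
with tensor products over $\QQ$. A circle without crossings contributes a factor $\QQ[z]\otimes\Lambda[\theta_e]$ with $x_e=y_e=z$. The crossing complexes give a second differential $d_c$. With the usual signs, define
\[
E(D)=H(C(D),d_g),\qquad \HH(D)=H(E(D),d_c).
\]
To obtain this model from that of \cite{KR,Ab}, put an arc on every edge and replace the free resolutions at the crossings by the modules they resolve. We write $\PP(D)$ for the Poincar\'e series of $\HH(D)$, and $P^b(D)=\PP(D)|_{t=-1}$. The definition of $C_\pm$ gives the skein relation
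\begin{equation}\label{eq:skein}
qP^b(D_+)-q^{-1}P^b(D_-)=(q-q^{-1})P^b(D_0).
\end{equation}

If $x_e-y_e$ is not a zero divisor, then dividing by it and by $\theta_e$ is a quasi-isomorphism for $d_g$. We call this \emph{mark removal}. It shows that filling a crossing with $A$ or $V$ amounts to deleting the crossing and reconnecting the edges accordingly.

\subsection{Closed braids and Vogel moves}
We need Markov invariance for singular braids as well as ordinary ones.

\begin{thm}[\cite{KR,Kh,Ge}]\label{thm:markov}
Let $D,D'$ be singular closed braids representing the same singular link. Put $\Delta w=w(D)-w(D')$ and $\Delta s=s(D)-s(D')$. Then
\[
\HH(D)\cong\tau^{(\Delta s+\Delta w)/2}\mu^{(\Delta s-\Delta w)/2}\HH(D').
\]
\end{thm}

Indeed, by Gemein's theorem \cite{Ge}, $D$ and $D'$ are related by the relations of the singular braid monoid, cyclic permutation and stabilization. The monoid relations hold up to homotopy; for sliding a vertex past a strand see, for example, \cite{MSV}. Positive and negative stabilization multiply $\HH$ by $\tau$ and $\mu$, by the local computation in \cite{KR}.

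Write $b_i$ for the singular generators. We also use the MOY relations \cite{KR,Ra}, valid for the homology of singular closed braids:
\begin{equation}\label{eq:MOY}
\begin{gathered}
b_ib_i\cong(1+q^2)\,b_i,\qquad b_ib_{i+1}b_i\oplus q^2b_{i+1}\cong b_{i+1}b_ib_{i+1}\oplus q^2b_i,\\
\HH(\widehat{\beta b_n})\cong\frac{1+aq^4}{1-q^2}\,\HH(\widehat\beta)\quad\text{for $\beta$ on $n$ strands.}
\end{gathered}
\end{equation}

Suppose that two edges lie on different Seifert circles and have the same face on the same side. A \emph{Vogel move} pushes one over the other across that face. It is a IIb move which preserves $w$ and $s$. Repeated Vogel moves turn any diagram $D$ into a closed braid $\widetilde D$ \cite{Vo}. One sequence of moves works for all diagrams and resolutions on a given shadow. We normalize the HOMFLY-PT polynomial by $P(D)=P^b(\widetilde D)$. Then $P$ also satisfies \eqref{eq:skein}.

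\subsection{The $\mathfrak{sl}(1)$ differential}
The element
\[
\omega=\sum_e(x_e+y_e)\theta_e
\]
has degree $aq^4$. It is a $d_g$-cycle, since $x_1^2+x_2^2=y_1^2+y_2^2$ in $B$. Multiplication by $\omega$ is therefore a differential on $E(D)$. It commutes with mark removal and with all maps induced by $B$-linear maps at the crossings. Let $T(D)$ be the complex $(E(D),d_c+\omega)$, filtered by Hochschild degree. The first page of its spectral sequence is $\HH(D)$.

\begin{lem}\label{lem:acyclic}
If a filling $\Gamma$ by the modules $A,B,V$ uses $B$ at least once, then $(E(\Gamma),\omega)$ is acyclic.
\end{lem}

\begin{proof}
Replace one copy of $B$ by its Koszul resolution, with $d_g\xi_1=\ell:=y_1+y_2-x_1-x_2$ and $d_g\xi_2=uv$. There is a linear form $\lambda$ with $y_1^2+y_2^2-x_1^2-x_2^2=\lambda\ell+2uv$. So $\omega$ lifts to the cycle $\omega'=\omega+\lambda\xi_1+2\xi_2$. The operator $h=\partial/\partial\xi_2$ anticommutes with $d_g$, and $h\omega'+\omega'h=2$.
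\end{proof}

Let $D$ be a link diagram. By the lemma, only the Seifert resolution contributes to the homology of $T(D)$. It is a tensor product of $s$ copies of $(\QQ[z]\otimes\Lambda[\theta],2z\theta)$. Hence $H(T(D))\cong\QQ$.

\begin{defn}
Let $j(D)$ be the largest $j$ such that the generator of $H(T(D))$ is represented in Hochschild degrees $\ge j$. Set
\[
S(D)=2j(D)+w(D)-s(D)-1.
\]
\end{defn}

A filtered map that is an isomorphism on $H(T)$ cannot decrease $j$. If it is an isomorphism on $\HH$, it preserves $j$. For a knot diagram $S(D)$ is even. For a closed braid, mark removal leaves only $s$ of the $\theta_e$, so $j\le s$ and
\begin{equation}\label{eq:upper}
S(D)\le w+s-1 .
\end{equation}

For closed braids our spectral sequence is the unreduced form of Rasmussen's spectral sequence for the potential $x^2$. This is a knot invariant \cite{Ra}, so $S(D)$ is then an invariant $S(K)$ of the knot. It satisfies $|S(K)|\le2g_4(K)$ by \cite[Theorem 2.10 and Proposition 2.12]{CG}, which rest on \cite{LL}.

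\begin{lem}\label{lem:reduced}
For a link diagram $D$ we have $\HH(D)\cong\delta\,\overline\HH(D)$, where $\overline\HH(D)$ lies in Hochschild degrees $\ge0$ and is nonzero in degree $\mu^{j-1}\tau^{s-j}$, with $j=j(D)$.
\end{lem}

\begin{proof}
Fix an edge $e_0$. Put $2z=x_{e_0}+y_{e_0}$ and $\theta=\sum_e\theta_e$, so that $d_g\theta=0$. The relations, $d_g$ and $d_c$ involve only differences of variables. Hence $C(D)=\overline C\otimes\QQ[z]\otimes\Lambda[\theta]$, where $\overline C$ is generated by these differences and the $\theta_e$ with $e\ne e_0$. Moreover
\[
\omega=\sum_{e\neq e_0}(x_e+y_e-2z)\theta_e+2z\theta
\]
respects this factorization. So $T(D)$ is the direct sum of the filtered complex $\overline T\theta$ and an acyclic complex, and the generator of $H(\overline T)$ has filtration level $j-1$.

The differential is homogeneous once we identify the degrees $t$ and $aq^4$, that is, $\tau$ and $\mu$. In this grading the generator of $H(\overline T)$ has degree $\mu^{s-1}$. It therefore appears on the first page $\overline\HH(D)$ in degree $\mu^{j-1}\tau^{s-j}$.
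\end{proof}

\begin{lem}\label{lem:shift}
If $D,D'$ are link diagrams and $\HH(D)\cong a^iq^kt^m\HH(D')$, then $k=-2\Delta w$, $2i=\Delta s-\Delta w$, and $i+m\equiv\Delta w\pmod 2$.
\end{lem}

\begin{proof}
It suffices to prove and then compare the two evaluations
\[
P^b(D)|_{a=-1}=(-q^{-2})^w,\qquad P^b(D)|_{a=-q^{-4}}=(-q^{-2})^s .
\]
The first is the Euler characteristic of $C(D)$. There are two edges for each crossing, so $A$ contributes a factor $1$ and $B$ a factor $1+q^2$. Thus $C_\pm$ contributes $-q^{\mp2}$. In the second, only the Seifert resolution contributes, by Lemma \ref{lem:acyclic}, and it gives $\delta^s=(-q^{-2})^s$.
\end{proof}

\section{The Reidemeister IIb move and the $S$-invariant}\label{sec:IIb}

In this section we compare the complexes before and after a Vogel move, and deduce Theorem \ref{thm:B}.

\subsection{The comparison map}
With $C_-$ at $c'$, the following lemma recovers the isomorphism in Abel's theorem. We need to know that it is induced by $\pi$.

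\begin{lem}\label{lem:absorb}
Suppose that two edges joining distinct crossings $c,c'$ form a Seifert circle of the shadow. Fill $c'$ with $A$, $B$ or $C_\pm$, and the crossings other than $c,c'$ arbitrarily. Then the map $\pi$ at $c$ induces an isomorphism on $\HH$.
\end{lem}

\begin{proof}
By filtering, we may assume that every crossing other than $c$ carries a single module, with $A$ or $B$ at $c'$. Write $E(M)$ for the result of putting $M$ at $c$. It suffices to show that $E(B)\to E(V)$ is onto, for then $0\to q^2E(A)\to E(B)\to E(V)\to0$ is exact.

Let $x,y$ be the outer variables at $c$, and $x',y'$ those at $c'$. Let $r$ and $r'$ be the variables of the inner edges entering and leaving $c$. At $c$ we have $r'=x+r-y$ and $(y-x)(y-r)=0$.

Resolve the module at $c'$. The part of the complex belonging to $c,c'$ becomes the Koszul complex on $M[x',y']$ of the two elements
\[
\ell=y'+r-x'-r'=y+y'-x-x',\qquad g=y'-x'\ \text{ or }\ g=(y'-x')(y'-r').
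\]
Modulo $\ell$, the second choice of $g$ equals $(x-y)(x'-r)=(x-y)(x'-y)$. So after a change of basis, natural in $M$, both elements lie in $R=\QQ[x,y,x',y']$. The local complex is then $M\otimes_{\QQ[x,y]}Z$ for a fixed complex $Z$ of $R$-modules.

The map $B\to V=\QQ[x,y]$ has a $\QQ[x,y]$-linear section. The rest of the diagram is attached using only the action of $R$. Hence $E(B)\to E(V)$ is split onto.
\end{proof}

Let $D'$ be obtained from a singular diagram $D$ by a Vogel move, with new crossings $c_+$ and $c_-$ of the indicated signs. Write $C(M,M')$ for the complex with $M$ at $c_+$ and $M'$ at $c_-$. We have maps of bicomplexes
\begin{equation}\label{eq:zigzag}
C(D)\longleftarrow C(V,V)\xrightarrow{\ \iota\ }\tau\,C(V,C_-)\xleftarrow{\ \pi\ }C(C_+,C_-)=C(D'),
\end{equation}
the first of which is mark removal. They preserve all gradings and commute with $\omega$. The two backward arrows are isomorphisms on $\HH$, so we obtain a map $\Phi\colon\HH(D)\to\HH(D')$. By \eqref{eq:piiota}, all three arrows are quasi-isomorphisms for $d_g+d_c$.

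\begin{prop}\label{prop:monotone}
If $D'$ is obtained from a link diagram $D$ by a Vogel move, then $S(D)\le S(D')$.
\end{prop}

\begin{proof}
Since $w$ and $s$ are unchanged, it suffices to show that the arrow $\iota$ in \eqref{eq:zigzag} is an isomorphism on $H(T)$. Filter its cone by the resolutions of the old crossings. For a fixed resolution we must show that
\begin{equation}\label{eq:cone}
q^2E(V,V)\to E(V,B)\to E(V,A),
\end{equation}
with the additional differential $\omega$, has acyclic total complex. If the resolution uses $B$, then all three terms are $\omega$-acyclic by Lemma \ref{lem:acyclic}.

For the Seifert resolution, $E(V,V)$ is free over $\QQ[z_1,\dots,z_s]$, with one variable for each Seifert circle. The element $u$ at $c_-$ acts on it as $z_i-z_k$, where $i$ and $k$ label the two circles in the Vogel move. These circles are different, so $u$ is injective on $E(V,V)$. But $u$ annihilates $E(V,A)$. So the connecting map $E(V,A)\to E(V,V)$ of the second sequence in \eqref{eq:ses} is zero, and \eqref{eq:cone} is short exact.
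\end{proof}

\subsection{The values of $S$}
For a knot diagram $D$, put
\[
\overline\PP(D)=\tau^{-(w+s-1)/2}\mu^{(w-s+1)/2}\,\PP(D)/\delta .
\]
By Lemma \ref{lem:reduced}, this series has nonnegative coefficients and contains the monomial $(aq^4t^{-1})^{S(D)/2}$.

\begin{defn}
Let $\nu(D)$ be the least even integer $2k$ such that $\overline\PP(D)$ contains a monomial $a^kq^{4k}t^i$ for some $i$.
\end{defn}

By Lemma \ref{lem:shift}, if $\HH(D)$ and $\HH(D')$ agree up to a shift, then $\overline\PP(D)$ and $\overline\PP(D')$ agree up to a power of $t$. So $\nu(D)$ depends only on $\HH(D)$ up to a shift.

The statement about $\HH$ in the next lemma is from \cite{Ab,BM}.

\begin{lem}\label{lem:change}
Let $D_-$ be obtained from a diagram $D_+$ of $K$ by making some positive crossings negative. Then $K$ has a diagram $D$ with $S(D)=S(D_-)$ and with $\HH(D)\cong\HH(D_-)$ up to a shift.
\end{lem}

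\begin{proof}
Use a IIb move to replace each of these crossings by a twist of oppositely oriented strands with signs $+,-,+$. By Lemma \ref{lem:absorb}, we may replace the two outer crossings of the twist by $\tau V$. After mark removal only the negative crossing remains. These maps commute with $\omega$, so $j(D)=j(D_-)$. Compared with $D_-$, each twist adds $2$ to both $w$ and $s$.
\end{proof}

\begin{thm}\label{thm:S}
Every diagram $D$ of a knot $K$ satisfies $\nu(D)\le S(D)\le S(K)\le 2g_4(K)$. Every even integer that is at most $S(K)$ equals $S(D)$ for some diagram $D$ of $K$.
\end{thm}

\begin{proof}
The first inequality holds by the definition of $\nu$. Proposition \ref{prop:monotone} gives $S(D)\le S(\widetilde D)=S(K)$. The last inequality was recalled in Section \ref{sec:complex}.

The projection $C_+\to A$ followed by the inclusion $A\to C_-$ is the identity on the Seifert resolution, so it is an isomorphism on $H(T)$. Hence making one positive crossing negative does not decrease $j$, and lowers $S$ by at most $2$.

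Let $\beta$ be a braid for $K$ on at least two strands, and let $D_k$ be the closure of $\beta\sigma_1^{-2k}$. The even integers $S(D_k)$ start at $S(K)$ and fall by at most $2$ at each step. They tend to $-\infty$ by \eqref{eq:upper}. So they include every even integer that is at most $S(K)$. Each is the value of $S$ on a diagram of $K$, by Lemma \ref{lem:change} applied to $\beta\sigma_1^k\sigma_1^{-k}$.
\end{proof}

\subsection{Obstructions to realizing a homology}

\begin{cor}\label{cor:obstruction}
All isomorphisms below are up to a grading shift.
\begin{enumerate}
\item Let $J$ be the closure of a positive or of a negative braid. If a diagram of $K$ has homology $\HH(J)$, then $S(J)\le S(K)$.
\item No vector space is the homology of a diagram of every knot.
\item $T_k$ has a diagram with homology $\HH(T_l)$ if and only if $l\le k$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $D$ be the given closed braid for $J$. If $D$ is positive, then $\nu(D)\ge w-s+1$, because $\overline\HH(D)$ lies in Hochschild degrees $\ge0$. Seifert's algorithm gives $S(J)\le2g_4(J)\le w-s+1$.

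If $D$ is negative, every degree $a^iq^pt^m$ occurring in $\overline\HH(D)$ has $p\ge2i$. After normalization this gives $\nu(D)\ge w+s-1$. By \eqref{eq:upper}, $S(J)\le w+s-1$.

In both cases $\nu(D)=S(J)$, so (1) follows from Theorem \ref{thm:S}. The computation also gives $S(T_k)=2k$. This is unbounded below, so Theorem \ref{thm:S} gives (2). Necessity in (3) follows from (1). For sufficiency, let $n\le m$ be odd, put $r=(m-n)/2$, and apply Lemma \ref{lem:change} to turn $\sigma_1^m\sigma_1^{r}\sigma_1^{-r}$ into $\sigma_1^m\sigma_1^{-2r}$.
\end{proof}

\section{Shadows on which the homology is correct}\label{sec:shadows}

In this section we prove Theorem \ref{thm:A}. We begin with the combinatorics.

\subsection{Uniform shadows}
A \emph{cycle} is a closed directed path that visits no crossing twice. A circle without crossings counts as a cycle. A \emph{decomposition} is a partition of the edges into cycles. The Seifert circles form one, so a shadow is uniform exactly when every decomposition has $s$ cycles.

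A \emph{parallel bigon} is a face like the one in $b_ib_i$. A \emph{triangle move} exchanges $b_ib_{i+1}b_i$ and $b_{i+1}b_ib_{i+1}$ inside a disk.

\begin{lem}\label{lem:uniform}
Let $X$ be a shadow.
\begin{enumerate}
\item Any family of edge-disjoint closed directed paths in $X$ has at most $s$ members.
\item Suppose that $X$ is uniform, and that two edges on a common cycle have the same face on the same side. Then they lie on the same Seifert circle.
\item Uniformity is preserved by oriented smoothing and by triangle moves.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such a family survives a Vogel move, by going straight through the new crossings. In a closed braid each member meets a fixed radial segment, which crosses $s$ edges.

(2) Extend the cycle to a decomposition, which has $s$ members. Cut the two edges and reconnect them across the face. This splits the cycle, giving $s+1$ closed paths. If the Seifert circles of the two edges were different, the new shadow would have $s-1$ Seifert circles, contradicting (1).

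(3) A cycle is a simple closed curve, so its intersections with a segment alternate in sign. It therefore uses at most one of a set of adjacent parallel strands. In particular, a decomposition of a smoothing of $X$ is a decomposition of $X$. Likewise, a decomposition meets the disk of a triangle move in three paths belonging to three different cycles. On either side of the move, every permutation of the three strands is realized by a partition into three paths. So the sizes of decompositions are unchanged.
\end{proof}

\begin{example}\label{ex:uniform}
Draw $X$ in the plane. The rotation numbers $\pm1$ of the cycles in a decomposition add up to the rotation number of $X$. By Lemma \ref{lem:uniform}(1), $X$ is therefore uniform if all its Seifert circles turn the same way. This covers closed braids and the closed coherent diagrams of \cite{BC}. Connected sums of uniform shadows are also uniform.

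The $(2,2k)$ torus shadow with oppositely oriented components is not uniform for $k\ge2$: it has decompositions of sizes $2$ and $2k$. It is not enough to exclude cycles of length greater than two from the Seifert graph. Join one circle, by crossings in the cyclic order $1,3,4,1,2,4,3,2$, to circles $1,2$ on its left and $3,4$ on its right. This shadow has five Seifert circles, but its three link components form a decomposition.

A shadow is uniform if its edges can be weighted so that each cycle has weight $1$. Directed graphs with such weights are studied in \cite{BCS}; we do not use those results.
\end{example}

The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:reduce}
A connected uniform shadow with at least one crossing can be changed by triangle moves into one that has a monogon face or a parallel bigon.
\end{lem}

\subsection{The characterization}
Regard a shadow $\Gamma$ as the singular diagram with $B$ at every crossing. The closed braid $\widetilde\Gamma$ has additional, ordinary crossings, so its homology could occupy several homological degrees. By Theorem \ref{thm:markov}, $Y(\Gamma)=\HH(\widetilde\Gamma)$ can be computed from any singular closed braid for $\Gamma$ with writhe $0$ and $s(\Gamma)$ strands.

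\begin{prop}\label{prop:concentrated}
If $\Gamma$ is uniform, then $Y(\Gamma)$ lies in homological degree $0$.
\end{prop}

\begin{proof}
We first check that $Y$ satisfies the relations \eqref{eq:MOY}. Consider a parallel bigon, or the triangle of a triangle move. Each of its edges continues, along its Seifert circle and along the face on its other side, to an edge leaving a small neighborhood of it. So all Vogel moves can be made outside that neighborhood. Changing the contents of the neighborhood then gives closed braids for all terms of the relation, with the same $w$ and $s$.

Next suppose that $\Gamma$ is obtained from $\Gamma_0$ by adding a singular curl at a point. Conjugate a braid for $\Gamma_0$ to a braid $\beta$ having that point on its last strand. Then $\beta b_n$ represents $\Gamma$, and the third relation applies.

Now induct on the number of crossings. The claim is clear for a circle, and $Y$ is multiplicative under split union, so assume that $\Gamma$ is connected and has a crossing. In the relation for a triangle move, the two extra terms are smoothings. They are uniform and have fewer crossings. So the claim holds before the move if and only if it holds after. By Lemma \ref{lem:reduce} we may assume that $\Gamma$ has a monogon or a parallel bigon. Then \eqref{eq:MOY} reduces the claim to a smaller uniform shadow.
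\end{proof}

\begin{thm}\label{thm:shadow}
Conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Theorem \ref{thm:A} are equivalent. When they hold, $\HH(D)\cong\HH(\widetilde D)$ with no shift, for every diagram $D$ with shadow $X$.
\end{thm}

\begin{proof}
(3)$\Rightarrow$(1). Fix a sequence of Vogel moves for $X$. Let $\Gamma$ be a resolution of $D$. It is uniform by Lemma \ref{lem:uniform}(3). Composing the maps $\Phi$ gives
\[
\Phi_\Gamma\colon E(\Gamma)=\HH(\Gamma)\longrightarrow\HH(\widetilde\Gamma).
\]
The space $\HH$ is the second page of a spectral sequence converging to the homology of $d_g+d_c$. By \eqref{eq:zigzag}, $\Phi_\Gamma$ is a morphism of these spectral sequences from the second page on, and it is compatible with a filtered bijection of their limits. Both second pages lie in homological degree $0$, by Proposition \ref{prop:concentrated}. So both spectral sequences degenerate, and $\Phi_\Gamma$ is an isomorphism.

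The maps $\Phi_\Gamma$ commute with the differentials at the old crossings. Compute $\HH(\widetilde D)$ from $E(\widetilde D)$ by first taking homology at the new crossings. The result lies in degree $0$ for those crossings, and the maps $\Phi_\Gamma$ identify it with the complex $(E(D),d_c)$. Hence $\HH(\widetilde D)\cong\HH(D)$.

(1)$\Rightarrow$(2). The diagrams $D$ and $\widetilde D$ have the same $w$ and $s$. By Lemma \ref{lem:shift}, the shift between their homologies is an even power of $t$.

(2)$\Rightarrow$(3). By \eqref{eq:skein}, the equality $P^b=P$ also holds for all diagrams on smoothings of $X$. Take a decomposition of $X$ into $\ell$ cycles. At each crossing the cycles either go straight or follow the oriented smoothing. Smooth the crossings of the second kind. Choose the remaining crossings so that the cycles lie at different heights. This gives a diagram $D$ of the $\ell$-component unlink, with $w=0$, with $s=s(X)$, and with no self-crossings. By Theorem \ref{thm:markov},
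\begin{equation}\label{eq:unlink}
P(D)=(-a)^{(s-\ell)/2}\delta^\ell .
\end{equation}

Multiplication by $v=y_1-x_2=x_1-y_2$ is null-homotopic on $C_\pm$, and $x_e-y_e$ acts as zero on $E(D)$. So $\HH(D)$ is a finitely generated module over $\QQ[z_1,\dots,z_\ell]$, with one variable for each component. At each crossing, $u$ acts as the difference of two distinct $z_i$.

Inverting all these elements $u$ kills $A$ and identifies $B$ with $V$. So the localization of $\HH(D)$ is that of $\QQ[z_1,\dots,z_\ell]\otimes\Lambda[\theta_1,\dots,\theta_\ell]$, in homological degree $w=0$. This determines the rank of $\HH(D)$ in each Hochschild and homological degree. Hence
\[
\lim_{q\to1}(1-q^2)^\ell P^b(D)=(1+a)^\ell .
\]
Comparison with \eqref{eq:unlink} gives $\ell=s$.
\end{proof}

\appendix
\section{Reducing a uniform shadow}\label{app}

In this appendix we prove Lemma \ref{lem:reduce}. Throughout, $X$ is connected and uniform and has a crossing.

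\subsection{The order on faces}
Draw the dual graph on the sphere, directing each dual edge from the right of the corresponding edge of $X$ to its left. The faces have a \emph{height}, the Alexander numbering, which rises by $1$ along each dual edge. Write $G\le F$ if there is an ascending path from $G$ to $F$. A crossing has a bottom corner, a top corner and two \emph{side} corners. The side corners lie between the two incoming and between the two outgoing edges.

The side corners of a face cut its boundary into \emph{arcs}. Each arc is a directed path on a single Seifert circle. The arcs are alternately \emph{lower} and \emph{upper}, according to the height of the faces across them. A face without side corners is a \emph{minimum} or a \emph{maximum}. A face with two arcs is \emph{regular}, and a face with more is a \emph{saddle}.

For a lower arc $\alpha$, let $\dn\alpha$ be the set of faces that are $\le$ some face across $\alpha$. A minimum $m$ \emph{owns} a lower arc $\alpha$ of a saddle if $m$ is the only non-regular face in $\dn\alpha$. Then every face of $\dn\alpha$ descends to $m$, so $\dn\alpha$ is connected. An owned arc is \emph{doubled} if $m\in\dn\beta$ for another lower arc $\beta$ of the same saddle. Define $\up\alpha$, ownership and doubling for upper arcs and maxima in the same way. Reversing the orientation of $X$ exchanges the two sets of notions.

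For a downward closed set $U$ of faces, let $\partial U$ be the set of edges of $X$ between $U$ and its complement. At each crossing, $\partial U$ has either no edges, or one incoming and one outgoing edge. So it is a disjoint union of cycles.

\begin{lem}\label{lem:separate}
Let $\alpha$ be a lower arc of a saddle $F$ that is owned and not doubled, and let $\beta$ be another lower arc of $F$. Then every path of faces from $\dn\alpha$ to $\dn\beta$ contains a face $\ge F$.
\end{lem}

\begin{proof}
The set $\dn\alpha$ is disjoint from $\dn\beta'$ for every other lower arc $\beta'$ of $F$, since a common face would descend to the owner of $\alpha$. Write the cycle of $\partial(\dn\alpha)$ through $\alpha$ as $\alpha\rho$. By disjointness, $\rho$ lies in $\partial\{G:G\le F\}$.

Let $\alpha'$ be the upper arc of $F$ starting where $\alpha$ starts, and $\alpha''$ the one ending where $\alpha$ ends. Then $\alpha''\rho\alpha'$ is a directed path in $\partial\{G:G\le F\}$, so it lies on one cycle. By Lemma \ref{lem:uniform}(2), $\alpha'$ and $\alpha''$ lie on the same Seifert circle. Join them by a path in $F$ and close it up along that circle. The resulting curve separates $\alpha$ from $\beta$ and misses their Seifert circles. So $\alpha$ and $\beta$ lie on different Seifert circles.

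Remove the faces $\ge F$ from the dual graph, and let $U$ be the component containing $\dn\alpha$. It is downward closed, and both $U$ and its complement are connected. By planar duality $\partial U$ is a single cycle. It contains $\alpha$. If $U$ met $\dn\beta$, it would also contain an edge of $\beta$, contradicting Lemma \ref{lem:uniform}(2).
\end{proof}

\begin{lem}\label{lem:pendant}
Some minimum or maximum owns at most one arc.
\end{lem}

\begin{proof}
Suppose that each owns at least two arcs.

Let a minimum $m$ own a doubled arc $\alpha$ of $F$. Choose descending paths from $F$ to $m$, one through $\alpha$ and one through another arc. Stop them at their first common face after $F$, and call them $p$ and $p'$ respectively. They form a simple closed curve $\gamma$. Call either disk bounded by $\gamma$ a \emph{cell}. Define cells for maxima in the same way.

If cells exist, choose a cell $\Delta$ that is minimal under inclusion. By symmetry it comes from a minimum, and we keep the notation above. Every face on $\gamma$ is $\ge m$, and every face on $p$ other than $F$ lies in $\dn\alpha$. If no cell exists, let $\Delta$ be the sphere, and omit $m$ and $\gamma$ from Steps 1 and 2. Call a minimum \emph{inner} if it lies in the interior of $\Delta$ and is not $m$.

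\smallskip\noindent\emph{Step 1: no inner minimum owns a doubled arc.}
Let an inner minimum $m_1$ own the arc $\alpha_1$ of $F_1$. The set $\dn\alpha_1$ is connected and does not contain $m$. So it misses $\gamma$ and lies inside $\Delta$, and $F_1$ lies in the closed disk $\Delta$.

Suppose that a second path descends from $F_1$ to $m_1$ through another arc. It avoids $\dn\alpha$, so it can meet $\gamma$ only along $p'$. Replace its part between the first and last such meetings by the corresponding part of $p'$. The new path lies in $\Delta$. It still leaves $F_1$ through an arc other than $\alpha_1$. With a path through $\alpha_1$, it gives a closed curve in $\Delta$ that misses $\dn\alpha$. This curve bounds a smaller cell, a contradiction.

\smallskip\noindent\emph{Step 2: there is no inner minimum.}
Suppose that there is one, and form a bipartite multigraph. Its vertices are $m$, the inner minima, and the saddles having an arc owned by an inner minimum. Each such arc gives an edge from its saddle to its owner.

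If a saddle receives only one edge in this way, add a second edge, to $m$ or to an inner minimum lying below another of its arcs. This is possible. If the saddle is on $\gamma$, descend along $\gamma$ and then to $m$. Otherwise descend through any other lower arc until reaching $\gamma$ or a minimum.

Every vertex except $m$ now has degree at least two, so the multigraph contains a circuit. Let $F_1$ be a saddle of greatest height on it. The circuit leaves $F_1$ through two different arcs. At least one of them is owned by an inner minimum, and is not doubled by Step 1. The rest of the circuit gives a path of faces between these arcs that contains no face $\ge F_1$. This contradicts Lemma \ref{lem:separate}.

Since minima exist, it follows that cells exist. It also follows that every face in $\Delta$ is $\ge m$.

\smallskip\noindent\emph{Step 3: the contradiction.}
Consider the disks contained in $\Delta$ that are bounded by two descending paths leaving a saddle through different arcs. Choose a minimal one, $\Delta'$. Let $F'$ and $G'$ be the highest and lowest faces on its boundary.

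Any two descending edges in $\Delta'$ can be continued downward within $\Delta'$ until they meet. Indeed, follow the boundary whenever it is reached. By Step 2, each path ends at $G'$ or at $m$. If $m$ is inside $\Delta'$, then a descending path from $G'$ to $m$ stays inside, because it is lower than the boundary.

Some upper arc of $F'$ lies on the side of $\Delta'$. An ascending path through it is higher than the boundary, so it ends at a maximum $M$ inside $\Delta'$. Let $\alpha_2$ be any arc owned by $M$, and let $F_2$ be its saddle. The set $\up\alpha_2$ is connected and does not contain $F'$, so it lies inside $\Delta'$. Hence $F_2$ lies in $\Delta'$, and so do the two descending dual edges at $F_2$ on either side of $\alpha_2$. These edges cross different lower arcs.

Continue them until they meet. They bound a disk in $\Delta'$, which equals $\Delta'$ by minimality. Thus $F_2=F'$, and $\alpha_2$ is the only upper arc of $F'$ on the side of $\Delta'$. So $M$ owns at most one arc, a contradiction.
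\end{proof}

\subsection{A proof of Lemma \ref{lem:reduce}}
The last step adapts the usual reduction of braid graphs, as in \cite{Ra}.

\begin{proof}[Proof of Lemma \ref{lem:reduce}]
Suppose that no sequence of triangle moves produces a monogon or a parallel bigon. By Lemma \ref{lem:pendant} and symmetry, some minimum $m$ owns at most one arc.

A triangle move replaces one regular face by another. The remaining faces and their arcs are in natural bijection before and after the move. A monotone path through the triangle can be diverted around it, using the same arcs of the two neighboring faces on the path. So ownership is unchanged by triangle moves.

As long as possible, apply triangle moves to regular faces with one lower edge and two upper edges. Such a face has three distinct crossings, since otherwise its lower edge would be a loop bounding a monogon. Each move raises the sum of the heights of the crossings, and the heights of the minima and maxima do not change. So the process stops. After this, every regular face with a single lower edge has at least three upper edges.

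Take an edge of $m$. The face $m$ has bottom corners at both its ends, so this edge is an entire lower arc of the face $G_1$ above it. If $G_1$ is regular, choose an edge of its upper arc other than the first and the last. Again $G_1$ has bottom corners at both ends, so that edge is an entire lower arc of the face $G_2$ above it. Continue in this way. The heights increase, so we reach a saddle.

The faces passed on the way are regular and have one lower edge each. So the arc through which we enter the saddle is owned by $m$, and it determines the edge of $m$ from which we started. Since $m$ is not a monogon, it owns at least two arcs. This contradiction proves the lemma.
\end{proof}

\end{document}
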